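\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{indentfirst}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand\D{\mathbb D}
\newcommand\T{\mathbb T}
\newcommand\Z{\mathbb Z}
\newcommand\e{{\rm e}}
\newcommand\qed{\hfill $\square$\par\medskip}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\let\phi=\varphi

\title{\bf Nevanlinna counting function and asymptotic Toeplitzness of composition operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.} \emph{We prove the conjecture of Nazarov and Shapiro that a composition operator on $H^2$ is weakly asymptotically Toeplitz whenever its symbol is not a rotation. In fact, every diagonal of its matrix belongs to $\ell^{10/3}$. We also characterize the composition operators that are strongly asymptotically Toeplitz.}
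\medskip

\noindent{\bf Mathematics Subject Classification.} Primary: 47B33 -- Secondary: 30C80; 47B35
\medskip

\noindent{\bf Key-words.} Asymptotically Toeplitz operator -- Carleson function -- composition operator -- L\"owner's lemma -- Nevanlinna counting function

\section{Introduction}

Let $S$ be the multiplication by $z$ on the Hardy space $H^2$. Toeplitz operators are the solutions of $S^\ast TS = T$, that is, the operators whose matrices have constant diagonals. In 1982, J. Barr\'{\i}a and P. Halmos (\cite{BH}) studied the larger class of operators $T$ for which $S^{\ast n} T S^n$ converges strongly. Following A. Feintuch (\cite{Feintuch}), one calls $T$ \emph{uniformly}, \emph{strongly} or \emph{weakly asymptotically Toeplitz} according to the operator topology in which this sequence converges. The weak property says that each diagonal of the matrix of $T$ has a limit.

If $\phi$ is an analytic self-map of the unit disk $\D$, the columns of the matrix of the composition operator $C_\phi \colon f \mapsto f \circ \phi$ are the Taylor coefficients of the powers of $\phi$. Its diagonals are therefore the sequences
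\begin{equation}\label{diag}
\widehat{\phi^n}(n+k) = \int_\T g(\zeta)^n \, \bar\zeta^{\,k} \, dm(\zeta), \qquad \text{where } g(z) = \frac{\phi(z)}{z}\,.
\end{equation}

F. Nazarov and J. Shapiro (\cite{NS}) showed that $C_\phi$ is uniformly asymptotically Toeplitz only if it is compact or is the identity. For the strong property, they showed that the condition ``$|\phi| < 1$ a.e. on the circle'' is sufficient, that it is necessary when $\phi(0) = 0$ and $\phi$ is not the identity, and that it is not necessary in general. The weak property clearly fails for the rotations $\phi(z) = \alpha z$, $|\alpha| = 1$, other than the identity. They conjectured:
\begin{quote}
\emph{If $\phi$ is not a rotation, then $S^{\ast n} C_\phi S^n \to 0$ weakly.}
\end{quote}
They verified this in several cases, including $\phi(0) = 0$. Later, Shapiro (\cite{Shapiro}) obtained, for all symbols, convergence in the sense of Ces\`aro and of more general summation methods. To our knowledge, the conjecture and the characterization of the strong property have both remained open.
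\medskip

The sequences \eqref{diag} are governed by the pull-back measure $m_g$ of $g$. When $\phi(0) = 0$, the function $g$ maps $\D$ into itself, and L\"owner's lemma shows that $m_g$ is absolutely continuous on the circle. When $\phi(0) \neq 0$, the function $g$ has a pole, and subordination is no longer available.

P. Lef\`evre, D. Li, H. Queff\'elec and L. Rodr\'{\i}guez-Piazza (\cite{LLQR}) discovered that the pull-back measure of a self-map and its Nevanlinna counting function control each other. Their method is to apply Stanton's formula (\cite{Stanton}) with an auxiliary function built for the estimate that one wants. We carry this idea over to the meromorphic function $g$. Outside the closed disk, its counting function has only one term, and this rigidity yields more than was conjectured.

\begin{theorem}\label{main}
There is a universal constant $C$ with the following property. Let $\phi \colon \D \to \D$ be analytic and not a rotation, and put $\kappa = 1 - |\phi'(0)|$. Then, for every Borel subset $A$ of the unit circle $\T$:
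\begin{equation}\label{Lowner}
m \big( \{ \zeta \in \T \,;\ \phi(\zeta)/\zeta \in A \} \big) \leq C \, \kappa^{-7/10} \, m(A)^{3/10},
\end{equation}
and, for every $k \in \Z$:
\begin{equation}\label{sum}
\sum_{n \geq 0} \big| \widehat{\phi^n}(n+k) \big|^{10/3} \leq C \, \kappa^{-7/3}.
\end{equation}
In particular, $S^{\ast n} C_\phi S^n \to 0$ weakly.
\end{theorem}

The exponent $10/3$ cannot be replaced by $3$ (see the end of Section~\ref{sec-int}). We have not determined the best exponent.

In Section~\ref{sec-cons}, we characterize by angular derivatives the symbols for which $C_\phi$, or its adjoint, is strongly asymptotically Toeplitz. We also show that, in spite of \eqref{sum}, the main diagonal may tend to $0$ arbitrarily slowly along a subsequence.

\section{Notation}

The letter $m$ stands for the normalized Lebesgue measure of $\T$. Functions on $\D$ and their boundary values are denoted by the same symbol. The orthogonal projection of $L^2(\T)$ onto $H^2$ is $P_+$, and $P_- = I - P_+$. The classical facts that we use about Hardy spaces and angular derivatives are in \cite{Garnett} and \cite{CM}.

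From now on, $\phi$ is an analytic self-map of $\D$ which is not a rotation. By the Schwarz--Pick lemma, $\kappa = 1 - |\phi'(0)| > 0$. We put $g(z) = \phi(z)/z$ and $T_n = S^{\ast n} C_\phi S^n$, so that
\begin{equation}\label{Tn}
T_n f = P_+ \big[ g^n \, (f \circ \phi) \big], \qquad T_n^\ast f = C_\phi^\ast P_+ (\bar g^{\,n} f).
\end{equation}

The image $m_g$ of $m$ under $g$ is a probability measure on $\overline\D$. Its Carleson function is
\begin{displaymath}
\rho_g(h) = \sup_{\xi \in \T} m_g \big( D(\xi, h) \big), \qquad D(\xi, h) = \{ w \in \overline\D \,;\ |w - \xi| \leq h \},
\end{displaymath}
and its Cauchy transform is
\begin{equation}\label{defK}
K(\lambda) = \int_{\overline\D} \frac{dm_g(w)}{1 - \lambda w} = \sum_{n \geq 0} \widehat{\phi^n}(n) \, \lambda^n, \qquad \lambda \in \D.
\end{equation}
We have $K(0) = 1$ and
\begin{equation}\label{ReK}
2 \Re K(\lambda) - 1 = \int_{\overline\D} \frac{1 - |\lambda w|^2}{|1 - \lambda w|^2} \, dm_g(w) > 0.
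\end{equation}
If $\phi(0) = 0$, then $K(\lambda) = 1/(1 - \lambda \phi'(0))$, and so $|K| \leq 1/\kappa$.

The counting function of $g$ is $N_g(a) = \sum_{g(z) = a} \log (1/|z|)$, where the roots $z \in \D$ are counted with their multiplicities.

\section{Estimating the Carleson function by the counting function}

Our first result is a counterpart for $g$ of Theorem~4.1 of \cite{LLQR}.

\begin{theorem}\label{Carleson}
If $\phi(0) \neq 0$, then, for $\xi \in \T$ and $0 < h < 1$:
\begin{equation}\label{mN}
m_g \big( D(\xi, h) \big) \leq 16 \, N_g \big( \xi/(1-h) \big).
\end{equation}
Moreover, whatever the value of $\phi(0)$, we have $\rho_g(h) \leq 21 \, (h/\kappa)^{1/3}$.
\end{theorem}

We begin with two lemmas, which will be used again in the next section.

For $\lambda \in \D$, Rouch\'e's theorem on the circles $|z| = r$, $|\lambda| < r < 1$, shows that $z - \lambda \phi(z)$ has exactly one zero $\omega(\lambda)$ in $\D$, and that it is simple. Hence $\omega$ is analytic in $\D$, and
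\begin{equation}\label{fixed}
\omega(\lambda) = \lambda \, \phi \big( \omega(\lambda) \big).
\end{equation}
Suppose that $\phi(0) \neq 0$. Then $\omega$ vanishes only at $0$, and $\omega'(0) = \phi(0)$. For $\lambda \neq 0$, the point $\omega(\lambda)$ is the only root of $g = 1/\lambda$. We set
\begin{displaymath}
N(\lambda) = N_g(1/\lambda) = \log \frac{1}{|\omega(\lambda)|}\,, \qquad b(\lambda) = \lambda \, \phi' \big( \omega(\lambda) \big).
\end{displaymath}

\begin{lemma}\label{link}
If $\phi(0) \neq 0$, then:
\begin{equation}\label{Stanton}
\int_{\overline\D} \log |a - w| \, dm_g(w) = \log |\phi(0)| + N_g(a), \qquad |a| > 1,
\end{equation}
and
\begin{equation}\label{Kb}
K = \frac{\lambda \omega'}{\omega} = \frac{1}{1 - b}\,.
\end{equation}
In polar coordinates $\lambda = r \e^{it}$, this gives
\begin{equation}\label{grad}
r \, \partial_r N = - \Re K, \qquad \partial_t N = \Im K.
\end{equation}
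\end{lemma}

Identity \eqref{Stanton} is Stanton's formula for $g$ and the subharmonic function $\log |a - w|$. The equality between the series \eqref{defK} and $1/(1-b)$ is also a form of Lagrange's inversion formula.
\medskip

\noindent{\bf Proof.} The modulus of $z - \lambda \phi(z)$ is bounded, and is bounded away from $0$ near $\T$. We may therefore pass to the boundary in Jensen's formula. For $\lambda \neq 0$, we get
\begin{displaymath}
\int_\T \log |1 - \lambda g| \, dm = \log |\lambda \phi(0)| + \log \frac{1}{|\omega(\lambda)|}\,,
\end{displaymath}
which is \eqref{Stanton} with $a = 1/\lambda$. It follows that
\begin{displaymath}
\frac{\omega(\lambda)}{\lambda} = \phi(0) \exp \Big( - \int_{\overline\D} \log (1 - \lambda w) \, dm_g(w) \Big),
\end{displaymath}
since the two sides are analytic, have the same modulus, and agree at $0$. Logarithmic differentiation gives $\lambda \omega'/\omega = K$. Differentiation of \eqref{fixed} gives $(1 - b) \, \omega' = \omega/\lambda$. Finally, \eqref{grad} holds because $N = - \Re \log \omega$. \qed

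The second lemma says that the gradient of $N$ can be large only where $N$ is small.

\begin{lemma}\label{growth}
If $\phi(0) \neq 0$, then $\; |K| \tanh^2 (N/2) \leq 1/\kappa$.
\end{lemma}

\noindent{\bf Proof.} Fix $\lambda$ and write $\omega = \omega(\lambda)$. We use the factorization of Berkson and Porta (\cite{BP}):
\begin{equation}\label{BP}
z - \lambda \phi(z) = (z - \omega)(1 - \bar\omega z) \, Q(z).
\end{equation}
The function $Q$ so defined is in $H^\infty$, and equals $(1 - \lambda g)/|1 - \bar\omega z|^2$ on $\T$. Hence $\Re Q > 0$ in $\D$, and the Schwarz--Pick lemma gives $|Q'(z)| \leq 2 |Q(z)|/(1 - |z|^2)$. In particular,
\begin{displaymath}
|Q'(0)| \leq 2 |Q(0)|, \qquad |Q(\omega)| \geq \frac{1 - |\omega|}{1 + |\omega|} \, |Q(0)|.
\end{displaymath}
Differentiating \eqref{BP} at $0$ and at $\omega$, we obtain
\begin{align*}
\kappa & \leq |1 - \lambda \phi'(0)| = \big| (1 + |\omega|^2) Q(0) - \omega Q'(0) \big| \leq (1 + |\omega|)^2 |Q(0)|, \\
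|1 - b| & = (1 - |\omega|^2) \, |Q(\omega)| \geq (1 - |\omega|)^2 |Q(0)|.
\end{align*}
As $\tanh (N/2) = (1 - |\omega|)/(1 + |\omega|)$, the lemma follows from \eqref{Kb}. \qed

\noindent{\bf Proof of Theorem~\ref{Carleson}.} Put $\mu = m_g \big( D(\xi, h) \big) \leq 1$. For $1 - h \leq r < 1$ and $w \in D(\xi, h)$, we have $|1 - r \bar\xi w| \leq 2h$ and $1 - |rw|^2 \geq 1 - r$. By \eqref{ReK},
\begin{equation}\label{lowerK}
\Re K(r \bar\xi) \geq \frac{(1 - r) \, \mu}{8 h^2}\,.
\end{equation}
If $\phi(0) = 0$, we take $r = 1 - h$ and get $\mu^3 \leq \mu \leq 8h/\kappa$. Otherwise, \eqref{grad} and the positivity of $N$ give
\begin{displaymath}
N \big( (1-h) \bar\xi \big) \geq \int_{1-h}^1 \Re K(r \bar\xi) \, dr \geq \frac{\mu}{16}\,,
\end{displaymath}
which is \eqref{mN}. At the point $(1-h)\bar\xi$, we thus have $\tanh (N/2) \geq \mu/33$ and, by \eqref{lowerK}, $|K| \geq \mu/(8h)$. Lemma~\ref{growth} yields $\mu^3 \leq 8 \cdot 33^2 \, h/\kappa \leq 21^3 \, h/\kappa$. \qed

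\noindent{\bf Remark.} The exponent $1/3$ is sharp, by the example of the next section. It is the one that appears in the rigidity theorem of Burns and Krantz (\cite{BK}). A similar cube-root estimate, for a similar fixed point equation in the half-plane, is due to P. Biane (\cite{Biane}).

\section{Integrability of the gradient of the counting function}\label{sec-int}

A bound for $\rho_g$ does not force the moments of $m_g$ to tend to $0$, as the triadic Cantor measure shows. We need the following global estimate.

\begin{theorem}\label{Hp}
The function $K$ belongs to $H^{10/7}$, and, with a universal constant $C$:
\begin{displaymath}
\sup_{0 < r < 1} \int_\T |K(r\eta)|^{10/7} \, dm(\eta) \leq \frac{C}{\kappa}\,.
\end{displaymath}
\end{theorem}

Since $\Re K > 0$, the principal powers $K^p$ are well defined, and $\Re K^p$ has mean value $1$ on each circle $|\lambda| = r$. For $p < 1$, this gives the classical bound
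\begin{equation}\label{Smirnov}
\int_\T |K(r\eta)|^p \, dm(\eta) \leq \frac{1}{\cos (p\pi/2)}\,.
\end{equation}
For $p > 1$, the function $\Re K^p$ may change sign. We shall restore its positivity by adding the tangential derivative of an auxiliary function made from the counting function, namely $2 v \Im K^{p-1}$, where
\begin{displaymath}
v = \tanh N = \frac{1 - |\omega|^2}{1 + |\omega|^2}\,.
\end{displaymath}
This derivative is controlled by the next lemma.

\begin{lemma}\label{second}
If $\phi(0) \neq 0$, then, in $\D$:
\begin{displaymath}
\Big| \, v \, \frac{\lambda K'}{K} - K \, \Big| \leq 2 \Re K.
\end{displaymath}
\end{lemma}

\noindent{\bf Proof.} Fix $\lambda$, and put $f = \lambda \phi$, $\omega = \omega(\lambda)$, $s = 1 - |\omega|^2$ and
\begin{displaymath}
\tau(z) = \frac{\omega + z}{1 + \bar\omega z} = \omega + s z - s \bar\omega z^2 + \cdots
\end{displaymath}
The self-map $F = \tau^{-1} \circ f \circ \tau$ has an expansion $F(z) = bz + cz^2 + \cdots$, and the Schwarz--Pick lemma, applied to $F(z)/z$, gives $|c| \leq 1 - |b|^2$. Since $Kb = K - 1$, this reads
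\begin{equation}\label{c}
|c K^2| \leq |K|^2 - |K - 1|^2 = 2 \Re K - 1.
\end{equation}
Comparing the coefficients of $z^2$ in $f \circ \tau = \tau \circ F$, we find
\begin{displaymath}
s f''(\omega) = 2c + 2 \bar\omega \, b \, (1 - b) = 2c + 2 \bar\omega \, b / K.
\end{displaymath}
On the other hand, \eqref{Kb} gives $K' = K^2 b'$ and $\lambda b' = b + f''(\omega) \, \omega K$. Therefore
\begin{displaymath}
\frac{\lambda K'}{K} = K b + \omega K^2 f''(\omega) = \frac{1 + |\omega|^2}{s} \, (K - 1) + \frac{2 \omega}{s} \, c K^2.
\end{displaymath}
After multiplication by $v$, this becomes
\begin{displaymath}
v \, \frac{\lambda K'}{K} - K = - 1 + \frac{2 \omega}{1 + |\omega|^2} \, c K^2,
\end{displaymath}
and we conclude by \eqref{c}. \qed

We also need an elementary inequality.

\begin{lemma}\label{trig}
Let $q = 3/7$. The function
\begin{displaymath}
\Theta(\theta) = \cos\theta \, \big[ (1 + 2q) \cos q\theta - 4q \big] + (1 - 2q) \sin\theta \, \sin q\theta
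\end{displaymath}
has a positive minimum $\gamma$ on $[-\pi/2, \pi/2]$.
\end{lemma}

\noindent{\bf Proof.} The function $\Theta$ is even and continuous, and $\Theta(\pi/2) > 0$. For $0 \leq \theta < \pi/2$,
\begin{displaymath}
\frac{7 \, \Theta(\theta)}{\cos\theta} = 1 - 13 (1 - \cos q\theta) + \tan\theta \, \sin q\theta.
\end{displaymath}
On this interval, we have
\begin{gather*}
13 (1 - \cos q\theta) \leq \tfrac{117}{98} \, \theta^2 \leq 1.2 \, \theta^2, \qquad
\sin q\theta \geq q\theta \big( 1 - \tfrac{1}{6} q^2 \theta^2 \big) \geq 0.39 \, \theta, \\
\tan\theta \geq \theta + \tfrac{1}{3} \theta^3 + \tfrac{2}{15} \theta^5.
\end{gather*}
With $x = \theta^2$, and since $x^3 \geq 3x - 2$, we get
\begin{displaymath}
\frac{7 \, \Theta(\theta)}{\cos\theta} \geq 1 - 0.81 \, x + 0.13 \, x^2 + 0.052 \, x^3 \geq 0.896 - 0.654 \, x + 0.13 \, x^2.
\end{displaymath}
The last polynomial is positive, because $0.654^2 < 0.43 < 4 \times 0.896 \times 0.13$. \qed

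\noindent{\bf Proof of Theorem~\ref{Hp}.} Let $q = 3/7$ and $p = 1 + q$. If $\phi(0) = 0$, then $|K|^p \leq |K|^q/\kappa$, and \eqref{Smirnov} suffices. Assume that $\phi(0) \neq 0$.

We work on a circle $\lambda = r \e^{it}$, $0 < r < 1$, where all our functions are smooth. By \eqref{grad},
\begin{displaymath}
\partial_t v = (1 - v^2) \Im K.
\end{displaymath}
By Lemma~\ref{second},
\begin{displaymath}
v \, \partial_t \Im K^q = q \Re \Big( K^q \, v \, \frac{\lambda K'}{K} \Big) \geq q \Re K^p - 2q \, |K|^q \Re K.
\end{displaymath}
Write $K = |K| \e^{i\theta}$, with $|\theta| < \pi/2$. As $\cos p\theta = \cos\theta \cos q\theta - \sin\theta \sin q\theta$, these two relations give
\begin{align*}
\Re K^p + \partial_t \big( 2 v \Im K^q \big)
& \geq (1 + 2q) \Re K^p - 4q \, |K|^q \Re K \\
& \qquad\qquad + 2 \, (\Im K)(\Im K^q) - 2 v^2 |K|^p \\
& = \Theta(\theta) \, |K|^p - 2 v^2 |K|^p.
\end{align*}
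Now $v \leq 2 \tanh (N/2)$, so that $v^2 |K| \leq 4/\kappa$ by Lemma~\ref{growth}. With Lemma~\ref{trig}, we arrive at
\begin{displaymath}
\gamma \, |K|^p \leq \Re K^p + \partial_t \big( 2 v \Im K^q \big) + \frac{8}{\kappa} \, |K|^q.
\end{displaymath}
On the right, the first term has mean value $1$ and the second has mean value $0$. The third is estimated by \eqref{Smirnov}. Hence
\begin{displaymath}
\gamma \int_\T |K(r\eta)|^p \, dm(\eta) \leq 1 + \frac{8}{\kappa \cos (q\pi/2)}\,,
\end{displaymath}
and the theorem follows, since $\kappa \leq 1$. \qed

\noindent{\bf Proof of Theorem~\ref{main}.} Let $p = 10/7$. Its conjugate exponent is $10/3$, and Theorem~\ref{Hp} gives $\| K \|_p \leq C \kappa^{-7/10}$.

By \eqref{ReK}, the Poisson integral at $\bar\lambda$ of the restriction of $m_g$ to $\T$ is at most $2 |K(\lambda)|$. This restriction therefore has a density in $L^p(\T)$, of norm at most $2 \| K \|_p$. H\"older's inequality gives \eqref{Lowner}.

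For $F \in L^\infty(\T)$, consider
\begin{displaymath}
U(\lambda) = \int_\T \frac{1 - |\lambda g|^2}{|1 - \lambda g|^2} \, F \, dm
= \sum_{n \geq 0} \lambda^n \int_\T g^n F \, dm + \sum_{n \geq 1} \bar\lambda^n \int_\T \bar g^{\,n} F \, dm.
\end{displaymath}
By \eqref{ReK} again, $|U| \leq 2 \| F \|_\infty |K|$. We apply the Hausdorff--Young inequality to $U$ on the circle $|\lambda| = r$, and let $r$ tend to $1$:
\begin{equation}\label{HY}
\bigg( \sum_{n \geq 0} \Big| \int_\T g^n F \, dm \Big|^{10/3} \bigg)^{3/10} \leq 2 \, \| K \|_p \, \| F \|_\infty.
\end{equation}
The choice $F(\zeta) = \bar\zeta^{\,k}$ gives \eqref{sum}. In particular, for all $j, l \geq 0$,
\begin{displaymath}
\langle T_n z^j, z^l \rangle = \widehat{\phi^{n+j}}(n + l) \longrightarrow 0.
\end{displaymath}
Since $\| T_n \| \leq \| C_\phi \|$, the sequence $(T_n)$ tends weakly to $0$. \qed

\noindent{\bf Example.} Let $\phi(z) = (1 + 3z^2)/(3 + z^2)$. Then $g$ is odd, and $g(\e^{it}) = \e^{i\psi(t)}$, with $\psi(0) = 0$ and
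\begin{displaymath}
\psi'(t) = |\phi'(\e^{it})| - 1 = \frac{3 \sin^2 t}{4 - 3 \sin^2 t}\,.
\end{displaymath}
Thus $\psi(t) = t^3/4 + O(t^5)$, and $\rho_g(h) \geq c \, h^{1/3}$. The only stationary points of $\psi$ modulo $2\pi$ are $0$ and $\pi$, and for even $n$ they contribute equally to $\int g^n \, dm$. The method of stationary phase (\cite{Stein}, Chapter~VIII) gives $\widehat{\phi^n}(n) \sim c' \, n^{-1/3}$ for even $n$, with $c' > 0$. So the main diagonal of $C_\phi$ is not in $\ell^3$.

\section{Some consequences}\label{sec-cons}

We now turn to strong convergence. By the Julia--Carath\'eodory theorem, the limit
\begin{displaymath}
d(\zeta) = \lim_{r \to 1} \frac{1 - |\phi(r\zeta)|}{1 - r} \in (0, +\infty]
\end{displaymath}
exists for every $\zeta \in \T$. When it is finite, $\phi$ has a unimodular non-tangential limit at $\zeta$, the function $z \phi'/\phi$ tends non-tangentially to $d(\zeta)$, and Julia's inequality holds:
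\begin{equation}\label{Julia}
\frac{|\phi(\zeta) - \phi(z)|^2}{1 - |\phi(z)|^2} \leq d(\zeta) \, \frac{|\zeta - z|^2}{1 - |z|^2}\,, \qquad z \in \D.
\end{equation}
Let $E = \{ \zeta \in \T \,;\ |\phi(\zeta)| = 1 \}$ be the contact set, and let
\begin{displaymath}
E_- = \{ \zeta \in E \,;\ d(\zeta) < 1 \}, \qquad E_+ = \{ \zeta \in E \,;\ 1 < d(\zeta) \leq +\infty \}.
\end{displaymath}

\begin{theorem}\label{strong}
Let $\phi$ be an analytic self-map of $\D$ which is not a rotation.

1) For every $f \in H^2$:
\begin{equation}\label{limnorm}
\lim_{n \to \infty} \| S^{\ast n} C_\phi S^n f \|_2^2 = \int_{E_+} |f \circ \phi|^2 \, dm.
\end{equation}
Hence $C_\phi$ is strongly asymptotically Toeplitz if and only if $m(E_+) = 0$.

2) $C_\phi^\ast$ is strongly asymptotically Toeplitz if and only if $m(E_-) = 0$.
\end{theorem}

We first locate the Taylor coefficients of the powers of $\phi$.

\begin{lemma}\label{Laplace}
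For every $F \in H^2$ and every $j \in \Z$:
\begin{displaymath}
\lim_{n \to \infty} \sum_{k \leq n + j} \big| \widehat{F \phi^n}(k) \big|^2 = \int_{E_-} |F|^2 \, dm.
\end{displaymath}
\end{lemma}

\noindent{\bf Proof.} Let $\nu_n$ be the measure on $[0, \infty)$ with mass $|\widehat{F\phi^n}(k)|^2$ at $k/n$, for each $k \geq 0$. Let $\nu$ be the image under $d$ of the restriction of $|F|^2 \, dm$ to $\{ d < \infty \}$. These measures have mass at most $\| F \|_2^2$. For $s > 0$, the functions $|\phi(\e^{-s/n} \zeta)|^n$ tend boundedly to $\e^{-s d(\zeta)}$, and $F(\e^{-s/n} \, \cdot)$ tends to $F$ in $L^2$. Hence
\begin{displaymath}
\int \e^{-2sx} \, d\nu_n(x) = \int_\T \big| (F\phi^n)(\e^{-s/n} \zeta) \big|^2 \, dm(\zeta) \longrightarrow \int \e^{-2sx} \, d\nu(x).
\end{displaymath}
These exponentials span a dense subspace of $C_0 \big( [0, \infty) \big)$, so $\nu_n \to \nu$ weak-star. It remains to check that $\nu(\{1\}) = 0$. If $d = 1$ on a set of positive measure, then $z\phi' - \phi$ has non-tangential limit $0$ on that set, and vanishes identically by Privalov's uniqueness theorem. Then $\phi(z) = \alpha z$ with $|\alpha| = 1$, which is excluded. \qed

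By subtraction, this lemma gives a second proof that the diagonals of $C_\phi$ tend to $0$. It gives neither \eqref{Lowner} nor \eqref{sum}.
\medskip

\noindent{\bf Proof of Theorem~\ref{strong}.} 1) Put $F = f \circ \phi$. Then $\| g^n F \|_2^2 \to \int_E |F|^2 \, dm$, and Lemma~\ref{Laplace}, with $j = -1$, gives $\| P_-(g^n F) \|_2^2 \to \int_{E_-} |F|^2 \, dm$. As $\{ d = 1 \}$ is negligible, \eqref{limnorm} follows from \eqref{Tn}. By Theorem~\ref{main}, the only possible strong limit of $(T_n)$, or of $(T_n^\ast)$, is $0$. This proves 1).
\smallskip

2) If $m(E_-) = 0$, then, for every $j \geq 0$,
\begin{displaymath}
\| P_+ (\bar g^{\,n} z^j) \|_2^2 = \sum_{k \leq n + j} |\widehat{\phi^n}(k)|^2 \longrightarrow 0,
\end{displaymath}
and $T_n^\ast \to 0$ strongly, by \eqref{Tn}.

Suppose now that $m(E_-) > 0$. By the Schwarz lemma, $\phi(0) \neq 0$. Let
\begin{displaymath}
A = \{ \eta \in \T \,;\ \lim_{r \to 1} N(r\eta) = 0 \}.
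\end{displaymath}
If $\zeta \in E_-$, then $\eta = \overline{g(\zeta)}$ belongs to $A$. Otherwise, $\omega(r\eta)$ would have a cluster point $a \in \D$ as $r \to 1$. We would then have $\eta \phi(a) = a$ and $\eta \phi(\zeta) = \zeta$, and \eqref{Julia} at $z = a$ would give $d(\zeta) \geq 1$. So \eqref{Lowner}, applied to the conjugate set of $A$, shows that $m(A) > 0$.

For $f \in H^2$ and $\lambda \in \D$, the residue theorem gives
\begin{displaymath}
\sum_{n \geq 0} \lambda^n \langle f, T_n^\ast 1 \rangle = \frac{1}{2\pi i} \int_\T \frac{f(\phi(z))}{z - \lambda \phi(z)} \, dz = K(\lambda) \, f \big( \phi(\omega(\lambda)) \big).
\end{displaymath}
Since $|K| \geq 1/2$ and $|\phi(\omega)| \geq |\omega| = \e^{-N}$, it follows that
\begin{displaymath}
\Big\| \sum_{n \geq 0} \bar\lambda^n \, T_n^\ast 1 \Big\|_2^2 = \frac{|K(\lambda)|^2}{1 - |\phi(\omega(\lambda))|^2} \geq \frac{1}{8 N(\lambda)}\,.
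\end{displaymath}
Averaging on $|\lambda| = r$, we get
\begin{displaymath}
(1 - r) \sum_{n \geq 0} r^{2n} \| T_n^\ast 1 \|_2^2 \geq \frac{1}{8} \int_A \frac{1 - r}{N(r\eta)} \, dm(\eta).
\end{displaymath}
For almost every $\eta \in A$, the function $K$ has a finite radial limit at $\eta$, and then $N(r\eta) = O(1 - r)$, by \eqref{grad}. By Fatou's lemma, the right-hand side has a positive lower limit as $r \to 1$. Hence $\| T_n^\ast 1 \|_2$ does not tend to $0$. \qed

Finally, we show that \eqref{sum} cannot be turned into a rate of decay.

\begin{theorem}
For every sequence of positive numbers $\varepsilon_n \to 0$, there is an analytic self-map $\phi$ of $\D$, not a rotation, such that $|\widehat{\phi^n}(n)| > \varepsilon_n$ for infinitely many $n$.
\end{theorem}

\noindent{\bf Proof.} Let $X$ be the set of analytic self-maps $\phi$ of $\D$ such that
\begin{displaymath}
\Re \frac{1 + \phi(z)}{1 - \phi(z)} \geq 2 \Re \frac{1 + z}{1 - z}\,, \qquad z \in \D.
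\end{displaymath}
These are the maps with $\phi(1) = 1$ and $d(1) \leq 1/2$, so none of them is a rotation. For locally uniform convergence, $X \cup \{1\}$ is compact, and hence $X$ is a Baire space. The sets
\begin{displaymath}
O_M = \{ \phi \in X \,;\ |\widehat{\phi^n}(n)| > \varepsilon_n \text{ for some } n \geq M \}
\end{displaymath}
are open, and it is enough to show that they are dense.

For $\phi \in X$, the Herglotz measure of $(1 + \phi)/(1 - \phi)$ has mass at least $2$ at the point $1$. It is a weak-star limit of finitely supported measures with mass greater than $2$ at this point. Consequently, the finite Blaschke products $B$ with $B(1) = 1$ and $B'(1) < 1/2$ are dense in $X$. Fix such a $B$, and put
\begin{displaymath}
G_n(z) = \big( B(z)/z \big)^n (1 - z)^2 \, \e^{z - 1}, \qquad z \in \T.
\end{displaymath}
Since $|B'| < 1$ on an arc, Lemma~\ref{Laplace} shows that $\| P_- G_n \|_2$ has a positive limit. By the theorem of M. Riesz, $\| P_- G_n \|_4$ is bounded. H\"older's inequality then shows that $\| P_- G_n \|_{1/2}$ is bounded below for large $n$. By Kolmogorov's theorem, $P_-$ is bounded from $L^1$ into $L^{1/2}$, so the distance in $L^1$ from $G_n$ to $H^1$ is bounded below too. By duality, there are $c > 0$ and functions $h_n$ in the unit ball of $H^\infty$ such that $|\int G_n h_n \, dm| \geq c$ for large $n$. Define
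\begin{displaymath}
\phi_n(z) = B(z) \, \e^{(z - 1)/n} \Big( 1 + \tfrac{1}{8} (1 - z)^2 h_n(z) \Big)^{1/n}.
\end{displaymath}
On $\T$, we have $\Re (z - 1) = - |1 - z|^2/2$, so $\phi_n$ is a self-map of $\D$. It fixes $1$, with angular derivative $B'(1) + 1/n$. Thus $\phi_n \in X$ for large $n$, and $\phi_n \to B$. Moreover,
\begin{displaymath}
\widehat{\phi_n^{\,n}}(n) = \int_\T \big( B(z)/z \big)^n \e^{z - 1} \, dm(z) + \frac{1}{8} \int_\T G_n h_n \, dm.
\end{displaymath}
The first integral tends to $0$, by \eqref{HY}. Hence $\phi_n \in O_M$ for large $n$, and $O_M$ is dense. \qed

\begin{thebibliography}{99}

\bibitem{BH} J. Barr\'{\i}a and P. R. Halmos, Asymptotic Toeplitz operators, Trans. Amer. Math. Soc. 273 (1982), 621--630.

\bibitem{BP} E. Berkson and H. Porta, Semigroups of analytic functions and composition operators, Michigan Math. J. 25 (1978), 101--115.

\bibitem{Biane} P. Biane, On the free convolution with a semi-circular distribution, Indiana Univ. Math. J. 46 (1997), 705--718.

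\bibitem{BK} D. M. Burns and S. G. Krantz, Rigidity of holomorphic mappings and a new Schwarz lemma at the boundary, J. Amer. Math. Soc. 7 (1994), 661--676.

\bibitem{CM} C. C. Cowen and B. D. MacCluer, Composition Operators on Spaces of Analytic Functions, CRC Press (1995).

\bibitem{Feintuch} A. Feintuch, On asymptotic Toeplitz and Hankel operators, Oper. Theory Adv. Appl. 41 (1989), 241--254.

\bibitem{Garnett} J. B. Garnett, Bounded Analytic Functions, revised first edition, Springer (2007).

\bibitem{LLQR} P. Lef\`evre, D. Li, H. Queff\'elec and L. Rodr\'{\i}guez-Piazza, Nevanlinna counting function and Carleson function of analytic maps, Math. Ann. 351 (2011), 305--326; arXiv:0904.2496.

\bibitem{NS} F. Nazarov and J. H. Shapiro, On the Toeplitzness of composition operators, Complex Var. Elliptic Equ. 52 (2007), 193--210.

\bibitem{Shapiro} J. H. Shapiro, Every composition operator is (mean) asymptotically Toeplitz, J. Math. Anal. Appl. 333 (2007), 523--529.

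\bibitem{Stanton} C. S. Stanton, Counting functions and majorization for Jensen measures, Pacific J. Math. 125 (1986), 459--468.

\bibitem{Stein} E. M. Stein, Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals, Princeton University Press (1993).

\end{thebibliography}

\end{document}
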